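\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\bL}{\mathbb L}
\newcommand{\bS}{\mathbb S}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}

\title{A short proof of well-posedness for\\ stochastic porous media equations in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Barbu, R\"ockner and Russo on existence, uniqueness and positivity for $dX-\Delta\psi(X)dt=XdW$ in $\R^d$, $d\ge3$, where $\psi$ is a maximal monotone graph of polynomial growth. Three nested approximations are replaced by one equation with Lipschitz coefficients, to which the scalar It\^o formula applies. If $\psi(r)=O(|r|)$ at the origin, we obtain the theorem exactly as stated. For all other graphs we obtain each of its conclusions except the global square integrability of the selection $\eta\in\psi(X)$. We show that this last conclusion is false for the Heaviside graph.

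\medskip\noindent\textbf{R\'esum\'e.}
Nous donnons une preuve courte du th\'eor\`eme de Barbu, R\"ockner et Russo sur l'\'equation stochastique des milieux poreux dans $\R^d$, $d\ge3$. Elle repose sur une seule approximation, \`a coefficients lipschitziens. Pour le graphe de Heaviside, la s\'election $\eta\in\psi(X)$ peut ne pas \^etre de carr\'e int\'egrable.

\medskip\noindent\emph{Keywords:} stochastic porous media equation, maximal monotone graph, nonlocal approximation. \emph{MSC:} 60H15, 76S05, 35K55.
\end{abstract}

\section{Introduction}

The subject of this note is the Cauchy problem
\begin{equation}\label{eq}
dX-\Delta\psi(X)\,dt=X\,dW\ \text{ in }(0,T)\times\R^d,\qquad X(0)=x,
\end{equation}
for a maximal monotone graph $\psi$. The noise is built from independent Brownian motions $\beta_k$:
\begin{equation}\label{noise}
W(t)=\sum_{k\ge1}\mu_ke_k\beta_k(t).
\end{equation}

The theory in bounded domains was developed by Barbu, Da Prato and R\"ockner \cite{BDR08,BDR09,book}. In the whole space, Ren, R\"ockner and Wang \cite{RRW} treated continuous coercive $\psi$. Multivalued graphs were taken up by Barbu, R\"ockner and Russo, whose main result \cite[Theorem 4.4]{BRR} is the following. Let $d\ge3$, let $|\psi(r)|\le C(1+|r|^m)$ with $m\ge1$, and let $x\in\cH^{-1}\cap L^2\cap L^{2m}$, where $\cH^{-1}$ is the homogeneous Sobolev space. Then \eqref{eq} has a unique solution $X\in L^{2m}$ with a selection $\eta\in\psi(X)$ in $L^2(\Omega\times(0,T)\times\R^d)$. It belongs to $L^2(\Omega;C([0,T];\cH^{-1}))$ and is nonnegative if $x$ is.

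The proof in \cite{BRR} has three levels. First $\psi$ is regularized, then $\Delta$ is shifted to $\Delta-\nu$, and then the resulting nonlinear operator is replaced by its Yosida approximation. The argument draws on the variational theory of stochastic equations, $L^q$ bounds for a nonlinear elliptic resolvent, an invariant set argument, and Krylov's It\^o formula in $L^p$ \cite{Kr}. The extension to Dirichlet operators by R\"ockner, Wu and Xie \cite{RWX} keeps the three levels, and the later work \cite{GRW}, on finite measure spaces, builds on \cite{RWX}.

We use instead the single equation
\[
dX_\la=\Delta(1-\ep\Delta)^{-1}\psi_\la(X_\la)\,dt+X_\la\,dW,\qquad \ep=\la^{2m},
\]
where $\psi_\la$ is the Yosida approximation of $\psi$. Picard iteration solves it. Its solution is a real It\^o process at almost every point of $\R^d$, so one scalar computation gives all the a priori bounds, as well as positivity. One localized energy identity then gives convergence, the inclusion $\eta\in\psi(X)$, and uniqueness. None of the four tools listed above is needed.

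One point in the statement of \cite[Theorem 4.4]{BRR} needs correction. The proof there uses the stronger bound $|\psi(r)|\le C|r|^m$ (see the proof of \cite[Lemma 4.5]{BRR}). The abstract of \cite{BRR}, and \cite{RWX} in the case of infinite measure, also impose the bound without the constant term. In Section 3 we prove the theorem as stated under the weaker condition $\psi(r)=O(|r|)$ as $r\to0$. In Section 4 we drop this condition and recover every conclusion, with $\eta\in L^2+L^\infty$ in place of $\eta\in L^2$. We also show that, whenever a solution with $\eta\in L^2$ exists, it is the one we construct. Section 5 gives, for each $d\ge3$, an example in which none exists.

Several of the ideas are borrowed. Without noise, our regularization is the viscous diffusion equation of Novick-Cohen and Pego \cite{NP}, whose entropy inequalities were exploited by Plotnikov \cite{Pl}. Bounded nonlocal operators are used to prove $L^p$ and energy estimates for deterministic porous media equations in \cite{dTEJ}. The multiplier inequality and the Cauchy estimate for $\psi_\la$ are as in \cite{BRR}. The limit is identified by Minty's argument in the form of \cite{BCP}, and the uniqueness class in Theorem \ref{T2}(c) is modelled on \cite{BC}. We prove everything we need of these.

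\section{Preliminaries}

Throughout, $d\ge3$, $2^*=\frac{2d}{d-2}$ and $2_*=\frac{2d}{d+2}$. We write $L^q=L^q(\R^d)$, with norm $|\cdot|_q$, and $(\cdot,\cdot)$ for the scalar product of $L^2$. The ball $\{|\xi|<R\}$ is denoted by $B_R$.

Let $\cH=\{\varphi\in L^{2^*}:\nabla\varphi\in L^2\}$, normed by $|\nabla\varphi|_2$. Test functions are dense in $\cH$, and $|\varphi|_{2^*}\le C|\nabla\varphi|_2$. The dual $\cH^{-1}$, with norm $\|\cdot\|_{-1}$, is the state space of \cite{BRR}. It contains $L^{2_*}$ continuously and $C_0^\infty$ densely, and $-\Delta$ is an isometry of $\cH$ onto $\cH^{-1}$. Thus $D=\nabla(-\Delta)^{-1}$ satisfies
\[
|Du|_2=\|u\|_{-1},\qquad \operatorname{div}Du=-u,\qquad u\in\cH^{-1}.
\]
A harmonic function in $L^2+L^{2^*}$ vanishes, by the mean value property. Applied to $V+(-\Delta)^{-1}\Delta V$, this shows that
\begin{equation}\label{liouville}
V\in L^2+L^{2^*},\quad \Delta V\in\cH^{-1}\quad\Longrightarrow\quad V\in\cH .
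\end{equation}
For $e\in C^1$, the H\"older and Sobolev inequalities give $|\nabla(e\varphi)|_2\le(|e|_\infty+C|\nabla e|_d)|\nabla\varphi|_2$. By duality,
\begin{equation}\label{mult}
\|eu\|_{-1}\le(|e|_\infty+C|\nabla e|_d)\|u\|_{-1}.
\end{equation}

For $\ep>0$, the operator $G_\ep=(1-\ep\Delta)^{-1}$ is convolution with an even probability density $g_\ep$, and $\Delta G_\ep=(G_\ep-1)/\ep$. For $u,v\in L^2$ put
\[
\cE_\ep(u,v)=-(u,\Delta G_\ep v)=\frac1{2\ep}\iint g_\ep(\xi-\xi')\,(u(\xi)-u(\xi'))(v(\xi)-v(\xi'))\,d\xi\,d\xi'.
\]
If $f_1,f_2$ are nondecreasing Lipschitz functions vanishing at $0$, the double integral shows that
\begin{equation}\label{pos}
\cE_\ep(f_1(u),f_2(u))\ge0 .
\end{equation}
Splitting the first argument as $G_\ep u+(u-G_\ep u)$, we also find
\begin{equation}\label{split}
\cE_\ep(u,u)=|\nabla G_\ep u|_2^2+\ep^{-1}|u-G_\ep u|_2^2 .
\end{equation}
In particular, $\Delta G_\ep$ is bounded from $L^2$ to $L^2\cap\cH^{-1}$.

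Let $\psi$ be a maximal monotone graph with $0\in\psi(0)$, and let $\la>0$. The functions $J_\la=(1+\la\psi)^{-1}$ and $\psi_\la=(1-J_\la)/\la$ are nondecreasing and Lipschitz on $\R$, and (see \cite{Br})
\begin{equation}\label{yosida}
\psi_\la(r)\in\psi(r-\la\psi_\la(r)),\qquad |J_\la r|+\la|\psi_\la(r)|=|r| .
\end{equation}

We fix a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions, and set
\begin{gather*}
Q=\Omega\times(0,T)\times\R^d,\qquad Q_R=\Omega\times(0,T)\times B_R,\\
\bL^q=L^2(\Omega\times(0,T);L^q),\qquad \bS=L^2(\Omega;C([0,T];\cH^{-1})).
\end{gather*}
Integrals over $Q$ include the expectation. From stochastic calculus in Hilbert spaces \cite{DZ} we use the solvability of equations with globally Lipschitz coefficients, It\^o's formula for the squared norm, and the Burkholder--Davis--Gundy (BDG) inequality. We use the scalar It\^o formula for $C^1$ functions with Lipschitz derivative \cite[Section VI.1]{RY}. Finally, the stochastic Fubini theorem \cite{Ve} allows $\int d\xi$ to be exchanged with $\sum_k\int f_k\,d\beta_k$ when $\E\int(\int_0^T\sum_kf_k^2\,dt)^{1/2}d\xi<\infty$.

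\section{Equation (\ref{eq}) when $\psi(r)=O(|r|)$ at the origin}

The hypotheses of \cite[Theorem 4.4]{BRR} are in force from now on.
\begin{itemize}
\item[(j)] $\psi:\R\to2^\R$ is maximal monotone, $0\in\psi(0)$, and there is $m\in[1,\infty)$ such that $|s|\le C(1+|r|^m)$ whenever $s\in\psi(r)$.
\item[(jj)] $W$ is given by \eqref{noise}, where $\mu_k\in\R$, the $e_k\in C^1(\R^d)\cap\cH^{-1}$ form an orthonormal basis of $\cH^{-1}$, and $\sum_k\mu_k^2(|e_k|_\infty^2+|\nabla e_k|_d^2+1)<\infty$.
\end{itemize}
We put $p=2m$ and $\sigma_k=\mu_ke_k$, so that $\int X\,dW=\sum_k\int\sigma_kX\,d\beta_k$. By \eqref{mult},
\begin{equation}\label{K}
\sum_k|\sigma_k|_\infty^2<\infty,\qquad \sum_k\|\sigma_ku\|_{-1}^2\le C\|u\|_{-1}^2 .
\end{equation}

\begin{definition}\label{def}
Let $x\in\cH^{-1}$. Let $X\in L^p(Q)$ be a continuous adapted $\cH^{-1}$-valued process, and let $\eta$ be measurable with $\eta\in\psi(X)$ a.e.\ in $Q$. Suppose that, almost surely,
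\begin{equation}\label{int}
X(t)=x+\Delta\int_0^t\eta\,ds+\int_0^tX\,dW\quad\text{in }\mathcal D'(\R^d),\quad t\in[0,T].
\end{equation}
We call $X$ a \emph{strong solution} if $\eta\in L^2(Q)$, and a \emph{generalized solution} if $\int_0^\bullet\eta\,ds\in C([0,T];\cH)$ almost surely.
\end{definition}

The first notion is that of \cite[Definition 4.3]{BRR}, since $p/m=2$. In either case, (j) gives $\eta\in L^2(Q)+L^\infty(Q)$. A strong solution is a generalized one by \eqref{liouville}, and a generalized solution determines its $\eta$ through \eqref{int}.

\begin{theorem}\label{T1}
Let $d\ge3$ and $x\in\cH^{-1}\cap L^2\cap L^p$. Assume {\rm(j), (jj)} and
\begin{equation}\label{origin}
|s|\le C|r|\quad\text{whenever } s\in\psi(r),\ |r|\le1 .
\end{equation}
Then \eqref{eq} has a unique strong solution $X$, and $X\in\bS$. If $x\ge0$, then $X\ge0$ a.e.\ in $Q$.
\end{theorem}

Condition \eqref{origin} holds if $|\psi(r)|\le C|r|^m$, and it permits jumps at all points other than $0$. It is used only in Step 1 below and to conclude that $\eta\in L^2(Q)$.

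\medskip\noindent\textbf{Proof of Theorem \ref{T1}.}
For $\la\in(0,1)$, put $\ep=\la^p$ and consider
\begin{equation}\label{approx}
dX_\la=\Delta\zeta_\la\,dt+X_\la\,dW,\quad X_\la(0)=x,\qquad\text{where }\ \eta_\la=\psi_\la(X_\la),\quad \zeta_\la=G_\ep\eta_\la .
\end{equation}
The coefficients are globally Lipschitz on the Hilbert space $L^2\cap\cH^{-1}$. Hence there is a unique adapted solution in $L^2(\Omega;C([0,T];L^2\cap\cH^{-1}))$. Constants $C$ will never depend on $\la$.

\begin{lemma}\label{L1}
Let $\gamma:\R\to\R$ be nondecreasing and Lipschitz, with $\gamma(0)=0$ and $|r|\gamma'(r)\le p|\gamma(r)|$ a.e. Put $\Gamma(r)=\int_0^r\gamma$ and $\Phi(u)=\int\Gamma(u)\,d\xi$. Then
\begin{equation}\label{entropy}
\sup_{t\le T}\E\big[\Phi(X_\la(t))^2\big]\le C\,\Phi(x)^2,\qquad
\E\int_0^T\cE_\ep(\gamma(X_\la),\eta_\la)\,dt\le C\,\Phi(x),
\end{equation}
with $C$ independent of $\gamma$ and $x$. In particular, $X_\la\ge0$ if $x\ge0$, and
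\begin{gather}
\sup_{t\le T}\E|X_\la(t)|_q^q\le C|x|_q^q\quad\text{for }q=2,p,\label{Lq}\\
\int_Q|\zeta_\la-\eta_\la|^2\le C\la^{p-1}|x|_2^2 .\label{defect}
\end{gather}
\end{lemma}

\begin{proof}
Write $X=X_\la$. This is an It\^o process in $L^2$ with square integrable coefficients. It therefore has a jointly measurable version such that, for a.e.\ $\xi$, the real process $X(\cdot,\xi)$ satisfies \eqref{approx} evaluated at $\xi$, and $\E\int\sup_tX(t,\xi)^2d\xi<\infty$. (This is evident for elementary coefficients and extends by Doob's inequality.)

Apply the scalar It\^o formula to $\Gamma(X(t,\xi))$ and integrate in $\xi$. Both Fubini theorems apply, because $\gamma$ is Lipschitz and $\gamma(0)=0$. We get
\begin{equation}\label{ito}
d\Phi(X)+\cE_\ep(\gamma(X),\eta_\la)\,dt
=\frac12\sum_k\int\sigma_k^2X^2\gamma'(X)\,d\xi\,dt+\sum_k(\sigma_kX,\gamma(X))\,d\beta_k .
\end{equation}
The term $\cE_\ep$ is nonnegative by \eqref{pos}. Integrating $|(r\gamma)'|\le(p+1)|\gamma|$ gives
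\[
0\le r\gamma(r)\le(p+1)\Gamma(r),\qquad r^2\gamma'(r)\le p(p+1)\Gamma(r).
\]
So, on the right of \eqref{ito}, the drift is at most $C\Phi(X)\,dt$ and the quadratic variation is at most $C\Phi(X)^2dt$. It follows that the drift of $\Phi(X)^2$ is at most $C\Phi(X)^2dt$. Stopping and Gronwall's lemma give the first bound in \eqref{entropy}. Taking expectations in \eqref{ito} then gives the second.

For positivity, take $\gamma(r)=\min(r,0)$. For \eqref{Lq}, take $\gamma(r)=r\min(|r|,N)^{q-2}$ and let $N\to\infty$. For \eqref{defect}, take $\gamma(r)=r$. Since $X-\la\eta_\la=J_\la X$, \eqref{pos} and \eqref{split} yield
\[
\cE_\ep(X,\eta_\la)\ge\la\,\cE_\ep(\eta_\la,\eta_\la)\ge\la^{1-p}|\eta_\la-\zeta_\la|_2^2 .\qedhere
\]
\end{proof}

The second lemma is linear and does not involve $\psi$. We write $a^-=\max(-a,0)$.

\begin{lemma}\label{L2}
Let $z\in\cH^{-1}$ and $\zeta\in\bL^2+\bL^{2^*}$. Let $Z$ be a continuous adapted $\cH^{-1}$-valued process which lies in every $L^2(Q_R)$ and satisfies $Z(t)=z+\Delta\int_0^t\zeta\,ds+\int_0^tZ\,dW$. Then
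\begin{equation}\label{stab}
\|Z\|_\bS^2\le C\|z\|_{-1}^2+C\int_Q(\zeta Z)^- .
\end{equation}
If $Z\in\bS$ and $\chi\in C_0^\infty(B_R)$, then also
\begin{equation}\label{local}
\int_Q\chi^2\zeta Z\le C_\chi\big(\|Z\|_\bS+\|\zeta\|_{L^2(Q_R)}\big)\|Z\|_\bS .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{liouville} and the equation, $\int_0^\bullet\zeta\,ds$ is a continuous adapted process in $\cH$. In particular, $\zeta$ may be taken progressively measurable. With $U=DZ$ and $U_k=D(\sigma_kZ)$, the equation becomes
\[
dU=-\nabla\zeta\,dt+\sum_kU_k\,d\beta_k,\qquad \operatorname{div}U=-Z .
\]
Let $\rho_n$ be standard mollifiers. Apply It\^o's formula in $L^2$ to $|\chi(\rho_n*U)|_2^2$, integrate by parts in the drift, and let $n\to\infty$. As $\zeta$ and $Z$ are locally square integrable, we obtain
\begin{equation}\label{energy}
\begin{split}
|\chi U(t)|_2^2+2\int_0^t\!\!\int\chi^2\zeta Z\,d\xi\,ds
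={}&|\chi Dz|_2^2+2\int_0^t\!\!\int\zeta\,\nabla(\chi^2)\cdot U\,d\xi\,ds\\
&+\sum_k\int_0^t|\chi U_k|_2^2\,ds+2\sum_k\int_0^t(\chi^2U,U_k)\,d\beta_k .
\end{split}
\end{equation}
If $Z\in\bS$, the last term is a martingale by \eqref{K} and BDG. Taking expectations gives \eqref{local}.

For \eqref{stab} we may assume that its right side is finite. Take $\chi=\chi_R=\chi_1(\cdot/R)$ with $R\ge1$, where $\chi_1\in C_0^\infty(B_2)$, $0\le\chi_1\le1$ and $\chi_1=1$ on $B_1$. The functions $\nabla(\chi_R^2)$ vanish on $B_R$ and are bounded in $L^\infty\cap L^d$. Since $\frac1{2^*}+\frac1d+\frac12=1$, H\"older's inequality gives
\begin{equation}\label{cut}
\Big|\int f\,\nabla(\chi_R^2)\cdot F\,d\xi\Big|\le C\|f\|_{L^2+L^{2^*}}\|F\|_{L^2(\R^d\setminus B_R)} .
\end{equation}
By dominated convergence in $s$, the term of \eqref{energy} containing $\nabla(\chi_R^2)$ tends to $0$ almost surely as $R\to\infty$. Using $-\chi_R^2\zeta Z\le(\zeta Z)^-$, we find in the limit
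\[
\|Z(t)\|_{-1}^2\le\|z\|_{-1}^2+2\int_0^t\!\!\int(\zeta Z)^-d\xi\,ds+C\int_0^t\|Z\|_{-1}^2ds+2\sum_k\int_0^t(U,U_k)\,d\beta_k .
\]
Let $\tau=\inf\{t:\|Z(t)\|_{-1}\ge N\}$. By BDG and \eqref{K}, the expected supremum of the last term on $[0,t\wedge\tau]$ is at most
\[
\frac12\,\E\sup_{s\le t\wedge\tau}\|Z(s)\|_{-1}^2+C\,\E\int_0^{t\wedge\tau}\|Z\|_{-1}^2ds .
\]
Applying Gronwall's lemma and letting $N\to\infty$ proves \eqref{stab}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1} (continued).}

\smallskip\noindent\emph{Step 1. Convergence.}
Let $\la,\nu\in(0,1)$. By \eqref{yosida} and the monotonicity of $\psi$,
\[
(\eta_\la-\eta_\nu)(X_\la-X_\nu)\ge(\eta_\la-\eta_\nu)(\la\eta_\la-\nu\eta_\nu)\ge-(\la+\nu)|\eta_\la\eta_\nu| .
\]
Replacing $\eta_\la-\eta_\nu$ by $\zeta_\la-\zeta_\nu$ changes the left side by $O(\sqrt\la+\sqrt\nu)$ in $L^1(Q)$, by \eqref{Lq}, \eqref{defect} and $p\ge2$. Hence \eqref{stab} gives
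\begin{equation}\label{cauchy}
\|X_\la-X_\nu\|_\bS^2\le C(\la+\nu)\int_Q|\eta_\la\eta_\nu|+C(\sqrt\la+\sqrt\nu)|x|_2^2 .
\end{equation}
Under \eqref{origin} we have $|\eta_\la|\le C(|X_\la|+|X_\la|^m)$, which is bounded in $L^2(Q)$ by \eqref{Lq}. So $X_\la$ converges in $\bS$ to an adapted process $X$ as $\la\to0$.

\smallskip\noindent\emph{Step 2. The equation.}
By \eqref{Lq}, $X_\la\to X$ weakly in $L^2(Q)$ and in $L^p(Q)$. In particular, $X\ge0$ if $x\ge0$. By (j) and \eqref{yosida}, $|\eta_\la|\le C(1+|X_\la|^m)$. So, along a sequence, $\eta_\la$ converges to some $\eta$ weakly in every $L^2(Q_R)$. The same is true of $\zeta_\la$, by \eqref{defect}. On the other hand,
\[
\int_0^\bullet\zeta_\la\,ds=(-\Delta)^{-1}\Big(x+\int_0^\bullet X_\la\,dW-X_\la\Big)
\]
converges in $L^2(\Omega;C([0,T];\cH))$. Its limit must be $\int_0^\bullet\eta\,ds$, and \eqref{int} follows.

\smallskip\noindent\emph{Step 3. The inclusion $\eta\in\psi(X)$.}
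Fix $\chi\in C_0^\infty$, and pass to a subsequence along which $\int_Q\chi^2\zeta_\la X_\la$ has a limit $a$. Apply \eqref{local} to $Z=X_\la-X_\nu$, and let first $\nu\to0$ and then $\la\to0$. The right side tends to $0$, and the left side tends to $2a-2\int_Q\chi^2\eta X$. Thus $a\le\int_Q\chi^2\eta X$.

Put $u=(1+\psi)^{-1}(X+\eta)$ and $v=X+\eta-u$. Both lie in every $L^2(Q_R)$, and $v\in\psi(u)$. By \eqref{yosida}, monotonicity and \eqref{defect},
\[
0\le\lim\int_Q\chi^2(\eta_\la-v)(X_\la-\la\eta_\la-u)\le\int_Q\chi^2(\eta-v)(X-u)=-\int_Q\chi^2(X-u)^2 .
\]
As $\chi$ is arbitrary, $X=u$ and $\eta=v\in\psi(X)$. So $X$ is a generalized solution. Under \eqref{origin} it is strong, since $|\eta|\le C(|X|+|X|^m)$.

\smallskip\noindent\emph{Uniqueness.}
Two strong solutions satisfy $(\eta-\eta')(X-X')\ge0$, so $X=X'$ by \eqref{stab}. \qed

\section{Equation (\ref{eq}) for arbitrary graphs of polynomial growth}

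We now dispense with \eqref{origin}. This admits a jump at $0$, as in the models of self-organized criticality. A superscript will indicate the initial value where necessary.

\begin{theorem}\label{T2}
Let $d\ge3$ and $x\in\cH^{-1}\cap L^2\cap L^p$, and assume only {\rm(j), (jj)}. Then $X_\la$ converges in $\bS$ to a generalized solution $X^x$ of \eqref{eq}, which is nonnegative if $x$ is. Moreover:
\begin{itemize}
\item[\rm(a)] $\|X^x-X^y\|_\bS\le C\|x-y\|_{-1}$ for any two such initial values.
\item[\rm(b)] Every strong solution with initial value $x$ equals $X^x$.
\item[\rm(c)] If $x\in L^1$, then $X^x\in L^1(Q)$, and $X^x$ is the only generalized solution in $L^1(Q)$.
\end{itemize}
\end{theorem}

For existence, all that is missing is a bound on the integral in \eqref{cauchy}.

\begin{lemma}\label{L3}
Let $x\in L^1\cap L^p$. Then $X_\la$ is bounded in $\bL^1$ and, as $\la\to0$,
\[
\la\eta_\la\to0\ \text{ in }L^2(Q),\qquad \sup_{0<\nu<1}\ \la\int_Q|\eta_\la\eta_\nu|\to0 .
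\]
\end{lemma}

\begin{proof}
Note that $L^1\cap L^p\subset L^2\cap\cH^{-1}$. In this proof, constants may depend on $x$. The bound in $\bL^1$ follows from \eqref{entropy} with $\gamma(r)=\max(-1,\min(Nr,1))$ and $N\to\infty$. By \eqref{yosida} and (j),
\[
|\la\eta_\la|\le|X_\la|,\qquad |\la\eta_\la|^2\le C\la(|X_\la|+|X_\la|^{m+1}).
\]
Since $m+1\le p$, the functions $\la\eta_\la$ are bounded in $\bL^1$ and tend to $0$ in $\bL^2=L^2(Q)$. By H\"older's inequality they also tend to $0$ in $\bL^{2_*}$.

Let $\pi$ be the nearest point projection of $\R$ onto the compact interval $\psi(0)$. Put $w=\pi(\eta_\nu)$ and $\ep=\nu^p$. The function $\psi_\nu$ is nondecreasing and equals $r/\nu$ when $r/\nu\in\psi(0)$. Hence $w=\gamma(X_\nu)$ with $\gamma(r)=\pi(r/\nu)$. This $\gamma$ is admissible in Lemma \ref{L1}, and $\Phi(x)\le C|x|_1$. Also $\cE_\ep(w,\eta_\nu-w)\ge0$ by \eqref{pos}. Therefore
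\[
\E\int_0^T\cE_\ep(w,w)\,dt\le\E\int_0^T\cE_\ep(w,\eta_\nu)\,dt\le C .
\]
By \eqref{split} and Sobolev's inequality, $G_\ep w$ is bounded in $\bL^{2^*}$ and $w-G_\ep w$ is bounded in $\bL^2$, uniformly in $\nu$.

Let $\delta>0$. The graph $\psi$ is closed and locally bounded, so $|s-\pi(s)|\le\delta$ if $s\in\psi(r)$ and $|r|$ is small. With (j), this gives $|s-\pi(s)|\le\delta+C_\delta|r|^m$ for all $r$. Taking $r=J_\nu X_\nu$, we get
\[
|\eta_\nu|\le\delta+\big(C_\delta|X_\nu|^m+|w-G_\ep w|\big)+|G_\ep w| .
\]
The bracket is bounded in $\bL^2$. Thus, uniformly in $\nu$,
\[
\la\int_Q|\eta_\la\eta_\nu|\le C\delta+C'_\delta\|\la\eta_\la\|_{\bL^2}+C\|\la\eta_\la\|_{\bL^{2_*}} .
\]
Let $\la\to0$ and then $\delta\to0$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T2}.}
Since $\psi_\la$ is monotone, \eqref{stab}, \eqref{Lq} and \eqref{defect} give, as in Step 1,
\begin{equation}\label{data}
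\|X_\la^x-X_\la^y\|_\bS^2\le C\|x-y\|_{-1}^2+C\sqrt\la\,(|x|_2^2+|y|_2^2).
\end{equation}
For $y\in C_0^\infty$, the family $X_\la^y$ is Cauchy in $\bS$ by \eqref{cauchy} and Lemma \ref{L3}. Such $y$ are dense in $\cH^{-1}$, so $X_\la^x$ is Cauchy too, by \eqref{data}. Steps 2 and 3 show that its limit is a generalized solution, nonnegative if $x$ is. Letting $\la\to0$ in \eqref{data} gives (a).

\smallskip\noindent\emph{Proof of {\rm(b)}.}
Let $X'$ be a strong solution with selection $\eta'$, and let $y\in C_0^\infty$. Put $r_\la=\zeta_\la^y-\eta_\la^y$. By \eqref{yosida} and monotonicity,
\[
(\zeta_\la^y-\eta')(X_\la^y-X')\ge-|\la\eta_\la^y|\,|\eta'|-|r_\la|\,|X_\la^y-X'| .
\]
The first term on the right tends to $0$ in $L^1(Q)$ by Lemma \ref{L3}. So does the second. Indeed, $X_\la^y-X'$ is bounded in $L^p(Q)$, and $\|r_\la\|_{L^1(Q)}\le2\|\eta^y_\la\|_{L^1(Q)}\le C_y/\la$, so that \eqref{defect} gives
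\[
\|r_\la\|_{L^{p/(p-1)}(Q)}^p\le\|r_\la\|_{L^1(Q)}^{p-2}\|r_\la\|_{L^2(Q)}^2\le C_y\la .
\]
Now \eqref{stab} yields $\|X^y-X'\|_\bS\le C\|y-x\|_{-1}$. Let $y\to x$ in $\cH^{-1}$ and use (a).

\smallskip\noindent\emph{Proof of {\rm(c)}.}
Lemma \ref{L3} and weak lower semicontinuity on each $Q_R$ show that $X^x\in L^1(Q)$. Let $Z\in L^1(Q)$ be the difference of two generalized solutions. Write the difference of their selections as $\zeta=\zeta'+\zeta''$, with $\zeta'\in L^2(Q)$ and $\zeta''$ bounded. Since $\int_0^\bullet\zeta\,ds\in C([0,T];\cH)$, identity \eqref{energy} still holds. The proof of \eqref{stab} then gives $Z=0$, provided that, almost surely and for each $t$,
\begin{equation}\label{flux}
\int_0^t\!\!\int\zeta''\,\nabla(\chi_R^2)\cdot DZ\,d\xi\,ds\to0\quad\text{as }R\to\infty .
\end{equation}

Fix $\omega$. On $L^1\cap L^2$, the operator $D$ is convolution with a kernel of modulus $C|\xi|^{1-d}$. By Fubini's theorem, the integral in \eqref{flux} equals $\int_0^t\int h_RZ\,d\xi\,ds$, where $h_R=D^*(\zeta''\nabla(\chi_R^2))$ satisfies
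\[
|h_R(s,\xi)|\le\frac CR\int_{B_{2R}}|\xi'-\xi|^{1-d}d\xi'\le C .
\]
For $\varphi\in C_0^\infty$ we have
\[
\int_0^t\!\!\int h_R\,\varphi\,d\xi\,ds=\int\Big(\int_0^t\zeta''ds\Big)\nabla(\chi_R^2)\cdot D\varphi\,d\xi .
\]
This tends to $0$ by \eqref{cut}, because $\int_0^t\zeta''ds=\int_0^t\zeta\,ds-\int_0^t\zeta'ds$ lies in $L^{2^*}+L^2$. The functions $1_{(0,t)}\varphi$ span a dense subspace of $L^1((0,T)\times\R^d)$. Hence $h_R\to0$ weak-star in $L^\infty((0,T)\times\R^d)$, and \eqref{flux} follows. \qed

\begin{remark}
By (b), the problem has a strong solution exactly when the selection of $X^x$ lies in $L^2(Q)$. So Theorem \ref{T2} yields the solution asserted in \cite[Theorem 4.4]{BRR} in every case in which it exists. Properties (a) and (c) determine the map $x\mapsto X^x$ without reference to the approximation. We do not claim uniqueness among all generalized solutions, a larger class than the one considered in \cite{BRR}.
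\end{remark}

\section{The failure of square integrability}

Let $\psi$ be the Heaviside graph: $\psi(r)=0$ for $r<0$, $\psi(0)=[0,1]$, and $\psi(r)=1$ for $r>0$. Let all $\mu_k$ vanish, and let $\{e_k\}\subset C_0^\infty$ be an orthonormal basis of $\cH^{-1}$. Then (j) and (jj) hold.

\begin{theorem}\label{T3}
Let $d\ge3$ and $x(\xi)=(1+|\xi|^2)^{-(d+2)/2}$. Then $x\in L^1\cap L^\infty\subset\cH^{-1}\cap L^2\cap L^p$, but \eqref{eq} has no strong solution on any interval $[0,T]$ with $T>0$.
\end{theorem}

\begin{proof}
We write down a radial solution of Hele-Shaw type. Put $t_*=\frac1{d(d-2)}$. For $0<t<t_*$, define $R(t)>0$ by $(1+R(t)^2)^{-d/2}=t/t_*$, and set
\[
X(t)=x\,1_{B_{R(t)}},\qquad \eta(t,\xi)=\min\big\{1,(R(t)/|\xi|)^{d-2}\big\}.
\]
Set $X(0)=x$, and $X=\eta=0$ for $t\ge t_*$. Then $\eta\in\psi(X)$. Since $R$ decreases from $\infty$ to $0$, the function $X$ is continuous in $L^{2_*}$, and hence in $\cH^{-1}$.

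Let $S_R$ be surface measure on $\partial B_R$. For $0<t<t_*$,
\[
\partial_tX=(1+R^2)^{-(d+2)/2}R'\,S_R=-\frac{d-2}{R}\,S_R=\Delta\eta .
\]
The second equality comes from differentiating the definition of $R$. The third holds because $\eta$ is continuous, is harmonic off the sphere, and has a jump of $-(d-2)/R$ in its radial derivative there. So \eqref{int} is satisfied.

As $t\to0$ we have $R(t)\sim(t_*/t)^{1/d}$, while
\[
|\eta(t)|_{2^*}^2=c_d\,R(t)^{d-2},\qquad |\eta(t)|_2^2\ge|B_1|\,R(t)^d .
\]
Thus $\eta\in\bL^{2^*}$, but $\eta\notin L^2(Q)$.

Suppose that $X'$ is a strong solution, with selection $\eta'$. Lemma \ref{L2} applies to $Z=X-X'$ and $\zeta=\eta-\eta'$, and gives $X=X'$. Then $\int_0^t\zeta\,ds$ is harmonic and lies in $L^2+L^{2^*}$, so it vanishes for all $t$. Hence $\eta=\eta'\in L^2(Q)$, a contradiction.
\end{proof}

\end{document}
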